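\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{imported}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\size}{\mathsf L}
\newcommand{\bsize}{\underline{\mathsf L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MM}{MM}
\newcommand{\question}[1]{\begin{center}\fbox{\parbox{0.9\linewidth}{\centering\emph{#1}}}\end{center}}

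\title{The arithmetic complexity of sparse $Ax=b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krylov methods are optimal among linear solvers that see the matrix only through matrix--vector products.
This paper proves lower bounds for solvers that may read the entries and compute with them freely.
The bounds cover every randomized algorithm built from $+,-,\times,\div$ and comparisons whose operation count does not depend on the condition number, even if it only has to halve the residual.
The first main result is unconditional: positive definite systems with $n$ nonzero entries require $\Omega(n\log n)$ operations.
The second concerns systems with $k=n^\alpha$ distinct eigenvalues, which conjugate gradient solves in $O(nk)$ operations.
Under an algebraic form of the strong exponential time hypothesis, no solver achieves $O(n^{1-\delta}k)$ for any $0<\alpha\le 1/2$ and $\delta>0$.
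In particular, the exponent of sparse linear system solving is then at least $3/2$.
The bounds $n\log n$ and $n^{3/2}$ also apply to the exact solution of well-conditioned diagonally dominant systems.
\end{abstract}

\section{Introduction}

A linear system $Ax=b$ with $n$ nonzero coefficients can be read in $O(n)$ operations, and a proposed solution can be checked just as quickly.
Finding the solution seems much harder.
In exact arithmetic, the best general bound is still the $O(n^2)$ of the conjugate gradient method \cite{HS52}.

Derezi\'nski, Epperly, and Meyer \cite{DEM26} showed that conjugate gradient uses an optimal number of matrix--vector products (matvecs), even against randomized algorithms.
They also observed that direct access to the entries can be strictly more powerful than matvec access.
Elimination, algebraic multigrid, and combinatorial preconditioners all use direct access, so matvec lower bounds do not constrain them.
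This leaves the underlying question open:
\question{How many arithmetic operations are needed to solve a sparse system $Ax=b$?}
We study symmetric positive definite (SPD) systems and ask only for a vector $\tilde x$ with
\begin{equation}\label{eq:residual}
  \|A\tilde x-b\|_2\le \tfrac12\|b\|_2 .
\end{equation}

\subsection{Background and research questions}

A \emph{pattern} is a symmetric set of matrix positions containing the diagonal, and its \emph{size} is the number of positions.
Throughout, $n$ bounds the size of the pattern, and therefore also the dimension.

We use the standard model of \emph{computation trees} over $\R$ \cite{BO83,BCS97}.
Each internal node either applies one of $+,-,\times,\div$ to two available values or branches on the sign of an available value.
The available values are the inputs, all real constants, and the results of earlier nodes.
A leaf outputs a list of available values.
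Division by zero counts as failure.

\begin{definition}[Solver]\label{def:solver}
Let $\mathcal A$ be a set of SPD matrices supported on a fixed pattern.
A \emph{solver of cost $s$} for $\mathcal A$ is a random computation tree of depth at most $s$ which, for every $A\in\mathcal A$ and every $b$, attains \eqref{eq:residual} with probability at least $5/6$.
We assume that success is jointly measurable in the input and the randomness.
\end{definition}

The tree may depend arbitrarily on the pattern, so orderings, separators, and any other preprocessing of the pattern are free.
The essential restriction is that one bound $s$ holds for the whole class, however ill-conditioned its members are.
This is true of elimination, of conjugate gradient run to termination, and of Wiedemann's algorithm \cite{Wie86}.

The ease of checking a solution obstructs the usual routes to a lower bound.
The graph of the map $(A,b)\mapsto A^{-1}b$ has degree $2^{O(n)}$, so Strassen's degree bound \cite{Str73}, applied to this map, gives nothing superlinear.
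The first question is therefore basic:
\question{Can every sparse system be solved in $O(n)$ operations?}
Fast verification is also a known barrier to reductions from the strong exponential time hypothesis (SETH) \cite{CGI16}.
Thus even conditional evidence for the optimality of Krylov methods has been hard to obtain.
Conjugate gradient terminates after $k$ steps when $A$ has $k$ distinct eigenvalues, which prompts the second question:
\question{Can access to the entries beat the $O(nk)$ cost of conjugate gradient?}

\subsection{Our results}

The answer to the first question is no.

\begin{theorem}[Sparse systems: Unconditional lower bound]\label{thm:unconditional}
For every sufficiently large $n$, there is a pattern of size at most $n$ such that every solver for the SPD matrices supported on it has cost $\Omega(n\log n)$.
\end{theorem}

To our knowledge, this is the first superlinear lower bound for sparse linear systems that places no restriction on how arithmetic operations are combined.

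The second result needs a hardness assumption.
Let $\size(f)$ be the least number of gates $+,-,\times$ in a circuit with complex constants that computes a polynomial, or tuple of polynomials, $f$.
The \emph{border complexity} $\bsize(f)$ is the least $s$ such that $f$ is a coefficientwise limit of tuples $f'$ with $\size(f')\le s$.

\begin{hypothesis}[Algebraic SETH, border form]\label{hyp}
For every $\delta>0$, there is a sequence of arithmetic formulas $P_w(z,y)$ of size $w^{O(1)}$ such that the border complexity of the polynomial $\sum_{y\in\{0,1\}^w}P_w(z,y)$ is not $O(2^{(1-\delta)w})$.
\end{hypothesis}

For example, let $C$ range over all clauses of a fixed width, let $f_C(y)$ indicate that $y$ falsifies $C$, and take $P_w=\prod_C(1-z_Cf_C(y))$.
The sum counts the satisfying assignments of the CNF formula selected by $z$.
So, for exact circuits with integer constants, the hypothesis follows from the nonuniform version of SETH \cite{IP01}.
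Allowing limits and complex constants makes it a formally stronger assumption.
Its failure would give border circuits of size $O(2^{(1-\delta)w})$, with a single $\delta>0$, for these counting polynomials at every clause width and, by Ryser's formula, for the $w\times w$ permanent.

\begin{theorem}[Sparse systems: Optimality of conjugate gradient]\label{thm:cg}
Assume Hypothesis~\ref{hyp}, and fix $0<\alpha\le1/2$ and $\delta>0$.
There is no family of solvers of cost $O(n^{1-\delta}k)$ that handles, for every $n$ and every pattern of size at most $n$, all SPD matrices with at most $k=n^\alpha$ distinct eigenvalues.
In particular, general sparse SPD systems have no solvers of cost $O(n^{3/2-\delta})$.
\end{theorem}

The exponent matches that of conjugate gradient for every $\alpha$ in this range.
Neither theorem rules out algorithms whose operation count grows with the condition number, even logarithmically.

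\paragraph{Our techniques.}
Both proofs look inside the solver.
Its output must blow up as $A$ approaches a singular matrix, so its denominators contain a nonzero polynomial that vanishes where $\det A$ does.
This polynomial has a small circuit, but it may have exponential degree and arbitrary extra factors.
We choose systems with a Schur complement $Y-M(x)$, where $Y$ is a dense block and $M(x)$ is hard to compute, and we examine the polynomial near the points where this \emph{entire block} vanishes.
Whatever the extra factors are, its lowest-order part has a nondegenerate Hessian (Section~\ref{sec:witness}).

This fact has two uses.
First, every solution of $M(x)=Y$ produces a separate zero of a polynomial system that is as cheap as the solver.
A volume argument for products of Givens rotations supplies $n^{\Omega(n)}$ such solutions (Section~\ref{sec:unconditional}).
Second, the Hessian lets us recover $M(x)$ one Taylor coefficient at a time.
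Thus a solver for one right-hand side evaluates a whole block of a product of sparse matrices, which is enough to accelerate exponential sums (Section~\ref{sec:cg}).

\subsection{Extension: Exact solution of diagonally dominant systems}

When the answer must be exact, ill-conditioned inputs are not needed.

\begin{theorem}[Diagonally dominant systems: Exact solvers]\label{thm:sdd}
Consider symmetric, strictly diagonally dominant matrices with positive diagonal, nonpositive off-diagonal entries, and condition number at most $2$.
Solvers for these matrices that return $A^{-1}b$ exactly, with probability at least $5/6$, have cost $\Omega(n\log n)$ on some pattern of size at most $n$.
Under Hypothesis~\ref{hyp}, they cannot have cost $O(n^{3/2-\delta})$ on all such patterns for any $\delta>0$.
\end{theorem}

These matrices are graph Laplacians with one vertex grounded, so they can be solved approximately in nearly linear time \cite{ST14}.
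The theorem therefore gives a conditional polynomial separation between exact and approximate Laplacian solving.
The proof is in Appendix~\ref{app:sdd}.

\subsection{Related work}

\paragraph{Lower bounds for linear solvers.}
Randomized matvec lower bounds appear in \cite{BHSW20,DEM26}, with a simpler proof in \cite{Sha26} and an extension to complex spectra in \cite{CEM26}.
The comparison between matvec and direct access is a theme of the problem list \cite{A26}.
Lower bounds for elimination go back to \cite{HMR73,LRT79}.
Kyng and Zhang \cite{KZ17} reduce general sparse systems to structured ones, and Bafna and Vyas \cite{BV21} derive hardness of approximate solving from the conjectured hardness of a rank problem.
These reductions start from the assumed difficulty of linear algebra itself.
On the algorithmic side, Kelner \cite{Kel26} obtains nearly quadratic bit complexity for polynomially conditioned sparse systems.

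\paragraph{Algebraic complexity.}
Combining a degree bound with cheap gradients is the method of Baur and Strassen \cite{BS83}.
B\"urgisser \cite{Bur04} recovers a function, in border complexity, from a polynomial that vanishes on its graph when that graph is a hypersurface.
Proposition~\ref{prop:evaluate} is an analogue in high codimension.
Andrews and Forbes \cite{AF22} degenerate members of determinantal ideals to products of minors, and Andrews \cite{And22} uses this to relate them to matrix multiplication.
The proof of Lemma~\ref{lem:hessian} borrows that idea; related results on gradient maps of products appear in \cite{FP07}.
Lemma~\ref{lem:trace} is similar in purpose to the reductions to sparse cycle problems in \cite{LVW18}.

\subsection{Notation}

We identify the space $\Sym_r$ of complex symmetric $r\times r$ matrices with $\C^D$, where $D=r(r+1)/2$ and always $r\ge2$.
A solution of a square system of equations is \emph{nondegenerate} if the Jacobian there is invertible.
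We write $a\lesssim b$ for $a=O(b)$.
Since $\size(f)\le s$ forces $\deg f\le 2^s$, the limits defining $\bsize$ take place in a finite-dimensional space.
Consequently $\bsize$ is subadditive under composition, and a bound $\bsize\le s$ passes to limits.

\begin{imported}[\cite{BS83,Str73,LR83}; see also \cite{BCS97}]\label{imp}\leavevmode
\begin{enumerate}
\item[(a)] Every polynomial $f$ satisfies $\size(f,\nabla f)\lesssim\size(f)$. By taking limits, the same holds for $\bsize$.
\item[(b)] A polynomial map $f:\C^D\to\C^D$ has at most $2^{\size(f)}$ nondegenerate zeros.
\item[(c)] Let $\MM(D,t)$ be the circuit complexity of multiplying a $D\times D$ matrix by a $D\times t$ matrix.
For every $\gamma>0$, there is an integer $c\ge1$ such that $\MM(D,t)=O(tD^{1+\gamma})$ whenever $t\ge D^c$.
\end{enumerate}
\end{imported}

\section{From solvers to polynomials}\label{sec:witness}

All our hard instances have the form
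\begin{equation}\label{eq:bordered}
 A(x,Y)=\begin{bmatrix}T(x)&E\\E^\T&Y\end{bmatrix},
 \qquad M(x):=E^\T T(x)^{-1}E .
\end{equation}
Here $T(x)$ is a sparse SPD matrix with a fixed pattern, the $r$ columns of $E$ are distinct coordinate vectors, and $Y$ is a dense symmetric block.
From now on, $x$ denotes the parameters of the matrix.
The matrix $A(x,Y)$ is SPD exactly when $Y-M(x)$ is, and the two have the same nullity.

\subsection{A solver must have poles}

\begin{lemma}[Denominators of a solver]\label{lem:pole}
Suppose that $T(x)$ depends analytically on a point $x$ of a connected real-analytic manifold $\mathcal X$, and that the SPD matrices of the form \eqref{eq:bordered} have a solver of cost $s$.
Then there is a polynomial $F$ in the entries of $A$, with $\size(F)\le5s$, such that $F(A(x,Y))$ is not identically zero and
\[
 F\bigl(A(x,M(x)+Z)\bigr)=0\qquad\text{for all $x\in\mathcal X$ and all singular $Z\in\Sym_r$.}
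\]
\end{lemma}

\begin{proof}
For $x\in\mathcal X$ and $R\in\R^{r\times(r-1)}$, put
\[
 A_\infty=A(x,M(x)+RR^\T),\qquad A_j=A(x,M(x)+RR^\T+I/j)\quad(j\ge1).
\]
Each $A_j$ is SPD.
Fix one pair $(x,R)$ with $R$ of full column rank, and let $b$ be a unit vector spanning the kernel of the corresponding $A_\infty$.
The kernel varies continuously nearby.
Hence the distance from $b$ to the range of $A_\infty$ exceeds $1/2$ on a neighborhood of this pair.

Draw $(x,R)$ from a smooth density on that neighborhood, independently of the tree.
For every $j$, the tree succeeds on $(A_j,b)$ with probability at least $5/6$.
By Fatou's lemma, with probability at least $5/6$ it succeeds for infinitely many $j$.
By Fubini's theorem, we can fix a tree for which this happens on a set of pairs of positive measure.
The tree has finitely many leaves.
So there are a leaf and a set $\mathcal S$ of positive measure such that, for each $(x,R)\in\mathcal S$, infinitely many $A_j$ reach this leaf and succeed.

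Treat $b$ as a constant, and represent each value computed on the path to this leaf as a ratio $p/q$ of polynomials.
Inputs and constants have denominator $1$, and we use the rules
\[
 \frac{p_1}{q_1}\pm\frac{p_2}{q_2}=\frac{p_1q_2\pm p_2q_1}{q_1q_2},\qquad
 \frac{p_1}{q_1}\cdot\frac{p_2}{q_2}=\frac{p_1p_2}{q_1q_2},\qquad
 \frac{p_1}{q_1}\div\frac{p_2}{q_2}=\frac{p_1q_2}{q_1p_2}.
\]
Let $F$ be the product of all the denominators.
Then $\size(F)\le5s$, and $F$ is nonzero at every input that reaches the leaf.

Let $(x,R)\in\mathcal S$.
If $F(A_\infty)\ne0$, the output formulas of the leaf are continuous at $A_\infty$.
Passing to the limit along the successful $A_j$ gives a vector $\tilde x$ with $\|A_\infty\tilde x-b\|_2\le1/2$, which is impossible.
Thus the analytic function $(x,R)\mapsto F(A_\infty)$ vanishes on a set of positive measure, and therefore everywhere.
It is polynomial in $R$, so it also vanishes for complex $R$.
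Every singular $Z\in\Sym_r$ equals $RR^\T$ for some $R\in\C^{r\times(r-1)}$.
\end{proof}

The proof uses only that successful outputs cannot stay bounded as $j\to\infty$.
It therefore applies equally to any fixed relative error below $1$, measured by the residual, the Euclidean norm, or the $A$-norm.

\subsection{Witnesses and their lowest-order parts}

In our instances, $T(x)$ and $M(x)$ will extend to polynomial maps of complex parameters.
Lemma~\ref{lem:pole} will then provide the following object.

\begin{definition}[Witness]
A \emph{witness} for a polynomial map $M:\C^p\to\Sym_r$ is a nonzero polynomial $\Phi(x,Y)$ that vanishes whenever $Y-M(x)$ is singular.
\end{definition}

Given a witness, write
\begin{equation}\label{eq:expansion}
 \Phi(x,M(x)+Z)=\sum_{l\ge\mu}H_l(x;Z),\qquad H_\mu\not\equiv0,
\end{equation}
where $H_l$ is a polynomial that is homogeneous of degree $l$ in $Z$.
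The singular matrices form a cone, so each $H_l(x;\cdot)$ vanishes on them.
Call $x$ \emph{typical} if $H_\mu(x;\cdot)\not\equiv0$.
The other points form a proper algebraic subset of $\C^p$.

\begin{lemma}[Nondegenerate Hessian]\label{lem:hessian}
Let $H$ be a nonzero homogeneous polynomial on $\Sym_r$ that vanishes on all singular matrices.
There is a point where $H\ne0$ and both $\nabla^2H$ and $\nabla^2\log H$ are invertible.
\end{lemma}

\begin{proof}
The singular matrices span $\Sym_r$, so $H$ has degree $\mu\ge2$.
At a point $Z$ with $H(Z)\neq0$, put $g=\nabla\log H$ and $\Lambda=\nabla^2\log H$.
Viewing $Z$ as a vector in $\C^D$, Euler's identity gives $g^\T Z=\mu$ and $\Lambda Z=-g$.
Hence $\nabla^2H=H(\Lambda+gg^\T)=H\Lambda(I-Zg^\T)$, and
\begin{equation}\label{eq:euler}
 \det\nabla^2H=(1-\mu)H^D\det\nabla^2\log H .
\end{equation}
It suffices to show that $\det\nabla^2H\not\equiv0$.

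The group $\GL_r(\C)$ acts on forms of degree $\mu$ through $Z\mapsto GZG^\T$.
By the Borel fixed point theorem \cite{Bor91}, a connected solvable algebraic group acting on a nonempty projective variety has a fixed point.
So the projective orbit closure of $H$ contains a nonzero form $H_*$ that is fixed, up to scale, by the lower triangular group.
Vanishing on singular matrices is a closed, invariant condition on forms, and so is having an identically zero Hessian determinant.
Thus $H_*$ vanishes on singular matrices, and it suffices to prove $\det\nabla^2H_*\not\equiv0$.

Let $\delta_1,\dots,\delta_r$ be the leading principal minors, which are irreducible polynomials.
By symmetric Gaussian elimination, the matrices with all $\delta_i\ne0$ form a single dense orbit of the lower triangular group.
The form $H_*$ has no zero on this orbit, so it is a constant times $\prod_i\delta_i^{e_i}$ with integers $e_i\ge0$.
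It vanishes at $\diag(1,\dots,1,0)$, so $e_r\ge1$.
The quadratic term of $\log H_*(I+X)$ is
\[
 -\frac12\sum_{a,b=1}^r\Bigl(\sum_{i\ge\max(a,b)}e_i\Bigr)X_{ab}^2 .
\]
Every inner sum is positive, so this quadratic form is nondegenerate.
Apply \eqref{eq:euler} to $H_*$.
\end{proof}

\section{The unconditional lower bound}\label{sec:unconditional}

\subsection{A cheap witness limits the number of preimages}

\begin{prop}[Degree bound for witnesses]\label{prop:degree}
Let $\Phi$ be a witness for $M:\C^D\to\Sym_r$.
If some equation $M(x)=Y_0$ has $\nu\ge1$ nondegenerate solutions, then $\log\nu\lesssim\bsize(\Phi)+D$.
\end{prop}

\begin{proof}
Near each solution, $M$ is locally invertible.
After a small perturbation of $Y_0$, we may therefore assume that the solutions $x_1,\dots,x_\nu$ are all typical.
Put $\varphi(x)=\Phi(x,Y_0)$.
By \eqref{eq:expansion}, $\tau^{-\mu}\varphi(x_i+\tau\xi)$ is a polynomial in $(\tau,\xi)$ whose value at $\tau=0$ is
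\[
 h_i(\xi)=H_\mu\bigl(x_i;-M'(x_i)\xi\bigr).
\]
Since $M'(x_i)$ is invertible, Lemma~\ref{lem:hessian} shows that the rational map $\nabla\log h_i$ has invertible derivative on a nonempty Zariski-open set.
The image of that set contains a nonempty Zariski-open subset of $\C^D$.
We can thus choose one vector $v$ such that, for every $i$, the equation $\nabla\log h_i(\xi)=v$ has a nondegenerate solution.

By the implicit function theorem, these solutions persist when $h_i(\xi)$ is replaced by $\tau^{-\mu}\varphi(x_i+\tau\xi)$ for small $\tau\neq0$.
So $\nabla\log\varphi(x)=v/\tau$ has a nondegenerate solution within $O(\tau)$ of each $x_i$.
Fix a small $\tau$.
Then the polynomial map $\nabla\varphi-\varphi\,v/\tau$ has at least $\nu$ nondegenerate zeros.

Nondegenerate zeros survive a small change of coefficients.
We may therefore replace $\varphi$ by a nearby polynomial with circuit size at most $\bsize(\Phi)$.
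Parts (a) and (b) of Imported Theorem~\ref{imp} finish the proof.
\end{proof}

\subsection{An orthogonal matrix with many Givens factorizations}

Let $q=\binom m2$.
The matrices $e_ie_j^\T-e_je_i^\T$ with $i<j$ form an orthonormal basis $\mathcal B$ of the skew-symmetric $m\times m$ matrices for the inner product $\frac12\tr(X^\T X')$.
For $J\in\mathcal B$, the matrix $\exp(\theta J)$ is a Givens rotation.
We choose the rotation planes at random, as in Kac's walk \cite{Kac56}.

\begin{lemma}[Many factorizations]\label{lem:givens}
There are $J_1,\dots,J_q\in\mathcal B$ and $K_*\in\SO(m)$ such that the map
\[
 K:(\R/2\pi\mathbb Z)^q\to\SO(m),\qquad K(\theta)=\exp(\theta_qJ_q)\cdots\exp(\theta_1J_1),
\]
takes the value $K_*$, with invertible derivative, at no fewer than $\exp(\frac14m^2\log m-O(m^2))$ points.
\end{lemma}

\begin{proof}
Let $K_e$ be the product of the first $e$ rotations.
Then $K^{-1}\partial_eK=X_e:=K_{e-1}^{-1}J_eK_{e-1}$, a unit vector.
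The absolute Jacobian determinant of $K$ is
\[
 \mathcal J(\theta)=\prod_{e=1}^q\operatorname{dist}\bigl(X_e,\operatorname{span}(X_1,\dots,X_{e-1})\bigr)\le1 .
\]
Fix $\theta$, and draw the $J_e$ independently and uniformly from $\mathcal B$.
Given $J_1,\dots,J_{e-1}$, the vector $X_e$ is uniform over an orthonormal basis.
Its expected squared distance from the preceding span is therefore at least $1-(e-1)/q$.
Hence $\mathbb E\,\mathcal J(\theta)^2\ge q!/q^q\ge\exp(-q)$.
For some choice of the $J_e$, it follows that
\[
 \int\mathcal J\,d\theta\ge\int\mathcal J^2\,d\theta\ge(2\pi)^q\exp(-q)\ge1 .
\]
By the area formula, the left side is the integral over $\SO(m)$ of the number of preimages with invertible derivative.
Some $K_*$ thus has at least $1/\operatorname{vol}\SO(m)$ of them.
Finally, the fibrations $\SO(i)\to S^{i-1}$ and Stirling's formula give
\[
 \operatorname{vol}\SO(m)=\prod_{i=2}^m\frac{2\pi^{i/2}}{\Gamma(i/2)}
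 =\exp\bigl(-\tfrac14m^2\log m+O(m^2)\bigr).\qedhere
\]
\end{proof}

\subsection{Lower bound for linear systems}

\begin{proof}[Proof of Theorem~\ref{thm:unconditional}]
In the rotations of Lemma~\ref{lem:givens}, replace each pair $(\cos\theta_e,\sin\theta_e)$ by free variables $(c_e,s_e)$.
Let $x\in\R^{2q}$ collect these variables, and let $K(x)$ be the resulting product.
Represent it by a weighted acyclic graph with $m$ sources, two new vertices for the outputs of each rotation, and $m$ sinks that copy the final values.
Let $G(x)$ be the identity minus the weighted adjacency matrix, with rows indexed by the heads of edges.
It is unit lower triangular with at most three nonzeros per row, and the sink--source block of $G^{-1}$ is $K(x)$.

In \eqref{eq:bordered}, take $T=G^\T G$ and let $E$ select the sources and sinks, so that $r=2m$.
The pattern has size $O(m^2)$, and $T^{-1}=G^{-1}G^{-\T}$ is polynomial in $x$.
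The rows of $G^{-1}$ at the sources are coordinate vectors, so
\[
 M(x)=\begin{bmatrix}I&K(x)^\T\\K(x)&*\end{bmatrix}.
\]
Given a solver of cost $s$, Lemma~\ref{lem:pole} with $\mathcal X=\R^{2q}$ yields $\Phi(x,Y)=F(A(x,Y))$.
The identity in that lemma is polynomial in $x$, so it extends to complex $x$.
Thus $\Phi$ is a witness for $M$, and $\bsize(\Phi)\lesssim s+m^2$.

Next we make the system square.
Choose $q$ matrix entries that are local coordinates on $\SO(m)$ at $K_*$.
Define a symmetric matrix $R(x,u)$ by filling its $D$ independent positions as follows:
\begin{enumerate}
\item[(i)] the $q$ positions above the diagonal of the source--source block hold the values $c_e^2+s_e^2$;
\item[(ii)] the $q$ chosen positions of the sink--source block hold zero;
\item[(iii)] each of the other $D-2q$ positions holds its own new variable $u_i$.
\end{enumerate}
The map $\widehat M(x,u)=M(x)+R(x,u)$ has $D$ variables.
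It has the witness $\Phi(x,Y-R(x,u))$, whose border complexity is $O(s+m^2)$.

Let $Y_0$ equal $1$ in positions (i), agree with $K_*$ in positions (ii), and vanish in positions (iii).
Each factorization from Lemma~\ref{lem:givens} gives a distinct solution of $\widehat M(x,u)=Y_0$, with $u$ determined by (iii).
This solution is nondegenerate.
Indeed, for a real vector $(\dot x,\dot u)$ in the kernel of the real Jacobian, (i) makes $\dot x$ tangent to the torus, then (ii) forces $\dot x=0$, and then (iii) forces $\dot u=0$.

Proposition~\ref{prop:degree} now gives $m^2\log m\lesssim s+m^2$.
Take $m$ to be a sufficiently small constant multiple of $\sqrt n$, rounded down.
\end{proof}

\section{Optimality of conjugate gradient}\label{sec:cg}

We show that a solver which beats conjugate gradient yields small border circuits for all exponential sums of formulas.
This reduction is unconditional, and it has three ingredients.

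\subsection{Ingredient 1: A witness evaluates the whole block}

\begin{prop}[Evaluation from a witness]\label{prop:evaluate}
Let $M:\C^p\to\Sym_r$ have degree at most $d\ge1$, and let $\Phi$ be a witness for $M$.
For $t$ independent vectors of variables $x_1,\dots,x_t$,
\[
 \bsize\bigl(M(x_1),\dots,M(x_t)\bigr)\lesssim dt\bigl(\bsize(\Phi)+p+dD\bigr)+d\MM(D,t).
\]
\end{prop}

\begin{proof}
Fix a typical point $x_*$ and put $H=H_\mu(x_*;\cdot)$.
By Lemma~\ref{lem:hessian}, there is a point $Z_*$ at which $B=\nabla^2H(Z_*)$ is invertible.
Write $M(x_*+\xi)=\sum_{j=0}^dM_j(\xi)$, with $M_j$ homogeneous of degree $j$.
The term $M_0$ is constant.
Suppose that $j\ge1$ and that $M_0(\xi),\dots,M_{j-1}(\xi)$ are available, and form
\[
 x=x_*+\varepsilon^3\xi,\qquad
 Y=\sum_{i<j}\varepsilon^{3i}M_i(\xi)+\varepsilon^{3j-1}Z_* .
\]
Then $Y-M(x)=\varepsilon^{3j-1}\bigl(Z_*-\varepsilon M_j(\xi)+O(\varepsilon^4)\bigr)$.
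Here and below, $O(\varepsilon^a)$ denotes a polynomial in $(\varepsilon,\xi)$ divisible by $\varepsilon^a$.
Differentiating \eqref{eq:expansion} in $Z$ gives
\[
 \varepsilon^{-(3j-1)(\mu-1)}\,\nabla_Y\Phi(x,Y)=\nabla H(Z_*)-\varepsilon BM_j(\xi)+O(\varepsilon^2).
\]
Indeed, replacing $x$ by $x_*$ in $H_\mu$ changes the left side by $O(\varepsilon^3)$, and the terms with $l>\mu$ contribute $O(\varepsilon^{3j-1})$.
Therefore, coefficientwise in $\xi$,
\[
 M_j(\xi)=\lim_{\varepsilon\to0}\ \varepsilon^{-1}B^{-1}
 \Bigl(\nabla H(Z_*)-\varepsilon^{-(3j-1)(\mu-1)}\,\nabla_Y\Phi(x,Y)\Bigr).
\]
For fixed $\varepsilon$, all powers of $\varepsilon$ are constants.
Apart from multiplication by $B^{-1}$, this expression costs $O(\bsize(\Phi)+p+dD)$ by Imported Theorem~\ref{imp}(a).
The constant matrix $B^{-1}$ is the same for all the inputs $\xi=x_i-x_*$, so applying it to all of them costs $\MM(D,t)$.
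Since $\bsize$ is subadditive and its upper bounds pass to limits, we may append $M_1,\dots,M_d$ in turn and then add them.
\end{proof}

\subsection{Ingredient 2: Sparse matrices with few eigenvalues}

A \emph{network} of width $W$ and depth $h\ge1$ is a product $U=U_h\cdots U_1$ of $W\times W$ matrices.
Each layer $U_l$ applies gates from $\SL_2(\C)$ to prescribed disjoint pairs of coordinates and fixes the other coordinates.
The pairs are the \emph{wiring}.
We parametrize each gate as
\begin{equation}\label{eq:gate}
 \begin{bmatrix}1&x'\\0&1\end{bmatrix}
 \begin{bmatrix}1&0\\x''&1\end{bmatrix}
 \begin{bmatrix}1&x'''\\0&1\end{bmatrix}.
\end{equation}
This parametrization has dense image in $\SL_2(\C)$ and includes every triangular gate with unit diagonal, which we call a \emph{shear}.
Let $x\in\C^p$, with $p=O(Wh)$, collect the parameters.

\begin{lemma}[Embedding a network]\label{lem:network}
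Fix a wiring and the position of an $m\times m$ submatrix of $U$.
There is a family of SPD matrices, supported on a pattern of size $O(Wh+m^2)$ and each having $O(mh)$ distinct eigenvalues, with the following property.
A solver of cost $s$ for this family yields a witness of complexity $O(s+Wh)$ for a map $M:\C^p\to\Sym_{4m}$ of degree at most $3h$.
Each entry of the chosen submatrix of $U$ is a fixed linear combination of two entries of $M$.
\end{lemma}

\begin{proof}
We use a block tridiagonal matrix of the kind familiar from Feynman's clock construction.
Let
$P_\pm=\frac12\left[\begin{smallmatrix}1&\pm i\\\mp i&1\end{smallmatrix}\right]$.
These are complementary projections with $P_+^\T=P_-$.
For an invertible matrix $V$, define
\[
 \rho(V)=P_+\otimes V+P_-\otimes V^{-\T}.
\]
Then $\rho$ is multiplicative, $\rho(V)^\T=\rho(V)^{-1}$, and $V=\rho(V)_{11}+i\rho(V)_{21}$ in block notation.
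If $V$ is unitary, then $\rho(V)$ is real.
The entries of $\rho(U_l)$ are affine functions of the entries of the gates, because the gates have determinant one.

Let $T$ be block tridiagonal, with blocks indexed by $0,\dots,h$.
Its diagonal blocks are $3I$, its $(l,l-1)$ block is $-\rho(U_l)$, and its $(l-1,l)$ block is $-\rho(U_l)^\T$.
Let $C$ be the $(h+1)\times(h+1)$ tridiagonal matrix with diagonal entries $3$ and off-diagonal entries $-1$.
Then
\[
 T=\mathcal U(C\otimes I)\,\mathcal U^\T,\qquad
 \mathcal U=\diag\bigl(I,\rho(U_1),\rho(U_2U_1),\dots,\rho(U)\bigr),\qquad \mathcal U^\T=\mathcal U^{-1}.
\]
The diagonal blocks of $T^{-1}$ are therefore constant, and its $(h,0)$ block is $\rho(U)/\det C$.
Let $E$ select both copies of the $m$ chosen columns in block $0$ and both copies of the $m$ chosen rows in block $h$.
Then $M=E^\T T^{-1}E$ has the asserted degree and determines the submatrix as claimed.

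Our family consists of the SPD matrices \eqref{eq:bordered} whose gates all lie in $\SU(2)$.
For such gates, $T$ is real and SPD, with at most $h+1$ distinct eigenvalues.
Within each eigenspace of $T$, the vectors orthogonal to the columns of $E$ have codimension at most $r=4m$, and they extend by zero to eigenvectors of $A$.
So $A$ has at most $(h+1)+r(h+1)+r=O(mh)$ distinct eigenvalues.

Apply Lemma~\ref{lem:pole}, with $\mathcal X$ a product of copies of $\SU(2)$.
Since $\SU(2)$ is Zariski dense in $\SL_2(\C)$, the identity in that lemma holds for all gates in $\SL_2(\C)$.
Since \eqref{eq:gate} has dense image, $\Phi(x,Y)=F(A(x,Y))$ is a nonzero polynomial in the parameters.
It is the required witness.
\end{proof}

\subsection{Ingredient 3: From exponential sums to traces}

The next lemma expresses a sum of $Q^{2g}$ terms through matrices of dimension roughly $Q^g$.
One half of the summation variables acts by diagonal matrices, and the other half acts by shifts on the \emph{same} space.
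Interpolation removes the error caused by their failure to commute.

\begin{lemma}[Exponential sums as traces]\label{lem:trace}
Let $Q=2^\beta$, and let $P(z,y)$ be a formula with gates $+,\times$ and $\ell$ leaves, where $y$ has $2g\beta$ coordinates.
Put $\Delta=\ell Q$.
There are constants $c_\lambda$ and square matrices $K_\lambda(z)$ of dimension $(2\Delta)^g$ such that
\[
 \sum_{y\in\{0,1\}^{2g\beta}}P(z,y)=\sum_{\lambda=1}^{\Delta}c_\lambda\tr K_\lambda(z).
\]
Each $K_\lambda$ is a submatrix of a network of width at most $(\ell+g+2)(2\Delta)^g$ and depth at most $(\ell+g+1)\Delta$.
The gates are shears whose coefficients are constants or coordinates of $z$.
\end{lemma}

\begin{proof}
Group the bits of $y$ into digits $a_1,\dots,a_g,b_1,\dots,b_g\in\{0,\dots,Q-1\}$.
By interpolation, each bit is a polynomial $f$ of degree less than $Q$ in its digit.
Convert the formula into a series--parallel directed graph with $\ell$ edges and at most $\ell+1$ vertices.
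Then $P$ is the sum, over source--sink paths, of the products of the edge labels.
Each label is a constant, a coordinate of $z$, or a polynomial $f(a_e)$ or $f(b_e)$.

Consider the vector space with basis indexed by $u\in\{0,\dots,2\Delta-1\}^g$.
Let $N_e$ multiply basis vector $u$ by $u_e$.
Let $S_e$ increase $u_e$ by one, giving zero if the index leaves the range.
For $\lambda\ne0$, Vandermonde interpolation gives weights $\omega_\lambda(0),\dots,\omega_\lambda(\Delta-1)$ such that
\begin{equation}\label{eq:quadrature}
 \sum_{j=0}^{\Delta-1}\omega_\lambda(j)\,\psi(\lambda j)=\sum_{a=0}^{Q-1}\psi(a)
 \qquad\text{for every polynomial $\psi$ of degree less than $\Delta$.}
\end{equation}
Set $\omega_\lambda(j)=0$ for $j\ge\Delta$, and put $\pi(\sigma)=\sum_{b=0}^{Q-1}b^\sigma$, with $0^0=1$.

Replace the labels $f(a_e)$ by $f(\lambda N_e)$ and the labels $f(b_e)$ by $f(S_e)$.
The other labels act as scalars.
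Before the source, add an edge labeled by the diagonal matrix with entries $\prod_e\omega_\lambda(u_e)$.
After the sink, add a path of $g$ edges labeled $\sum_{\sigma=0}^{\Delta-1}\pi(\sigma)(S_e^\T)^\sigma$ for $e=1,\dots,g$.
Let $K_\lambda$ be the sum, over paths through the enlarged graph, of the labels composed in path order.

To compute its trace, expand every $f(S_e)$ into monomials, and consider one resulting term of one path.
Let $\chi(z)$ be its scalar coefficient, and let $\sigma_e<\Delta$ be its total exponent of $S_e$.
List its diagonal factors as $f_j(\lambda N_{e_j})$, and let $\tau_j$ be the exponent of $S_{e_j}$ accumulated before factor $j$ is applied.
Only initial indices $u\in\{0,\dots,\Delta-1\}^g$ have nonzero weight, and the forward shifts keep these in range.
To return to $u$, the final $g$ edges must shift back by exactly $\sigma_1,\dots,\sigma_g$.
The term therefore contributes
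\begin{align*}
 &\chi(z)\prod_e\pi(\sigma_e)\sum_u\prod_e\omega_\lambda(u_e)\prod_jf_j(\lambda u_{e_j}+\lambda\tau_j)\\
 &\qquad=\chi(z)\prod_e\pi(\sigma_e)\sum_{a\in\{0,\dots,Q-1\}^g}\ \prod_jf_j(a_{e_j}+\lambda\tau_j).
\end{align*}
Here we used \eqref{eq:quadrature} in each coordinate, which is valid because $\sum_j\deg f_j<\Delta$.
The right side is a polynomial in $\lambda$ of degree less than $\Delta$.
At $\lambda=0$, it equals the contribution of the same term to $\sum_yP(z,y)$.
So we can take $c_\lambda$ to be the Lagrange weights that extrapolate from $1,\dots,\Delta$ to $0$.

For the network, allocate one register of dimension $(2\Delta)^g$ to each vertex.
Process the edges in a topological order of their tails, adding the label times the tail register to the head register.
Each label is a sum of at most $\Delta$ matrices with at most one nonzero in every row and column.
Each such summand is implemented by one layer of disjoint shears.
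The block of the product from the first register to the last is $K_\lambda$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:cg}]
Suppose that solvers of cost $O(n^{1+\alpha-\delta})$ exist.
We may assume $\delta<\alpha$.
Fix an integer $g\ge10/\delta$, and let $c$ be the constant of Imported Theorem~\ref{imp}(c) for $\gamma=1/g$.
Given any sequence of formulas $P_w$ of size $w^{O(1)}$, set
\[
 \beta=\Bigl\lfloor\frac{w}{(c+2)g}\Bigr\rfloor,\qquad Q=2^\beta,\qquad
 n=Q^{g+2},\qquad m=\lfloor Q^{\alpha g-2}\rfloor,\qquad t=2^w/Q^{2g}.
\]
All estimates below are for large $w$, so that the formula size is $Q^{o(1)}$.

Apply Lemma~\ref{lem:trace} to $2g\beta$ of the summation variables, treating the others as part of $z$.
We obtain $Q^{1+o(1)}$ matrices $K_\lambda$ of dimension $Q^{g+o(1)}$.
Their networks have width $W\le Q^{g+o(1)}$ and depth $h\le Q^{1+o(1)}$.
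Cover the diagonal of each $K_\lambda$ by principal $m\times m$ blocks.
The total number of blocks is at most $Q^{(1-\alpha)g+4}$.
It suffices to evaluate every block at each of the $t$ assignments to the remaining summation variables.

Fix one block and apply Lemma~\ref{lem:network}.
The pattern has size $O(Wh+m^2)\le n$ because $\alpha\le1/2$.
The number of distinct eigenvalues is $O(mh)\le n^\alpha$.
So the assumed solver applies, and it gives a witness of complexity $O(n^{1+\alpha-\delta})$ for a map $M$ with
\[
 p\le n,\qquad d\le Q^{1+o(1)},\qquad D\le Q^{g-3}.
\]
This map depends only on the wiring and the block, so it is the same for all $t$ assignments.
We have $dD\le n$.
Also $t\ge Q^{cg}\ge D^c$, so $\MM(D,t)\lesssim tD^{1+1/g}\le tn$.
Proposition~\ref{prop:evaluate} therefore evaluates this block at all $t$ assignments with border complexity
\[
 O\bigl(t\,d\,n^{1+\alpha-\delta}\bigr)\le t\,Q^{(1+\alpha-\delta)g+5}.
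\]
Summing over the blocks and adding up the weighted diagonal entries gives
\[
 \bsize\Bigl(\sum_{y\in\{0,1\}^w}P_w(z,y)\Bigr)\lesssim t\,Q^{(2-\delta)g+9}\le\frac{2^w}{Q}
 \lesssim 2^{(1-\delta')w},\qquad \delta'=\frac1{(c+2)g}.
\]
The constant $\delta'>0$ does not depend on the formulas, which contradicts Hypothesis~\ref{hyp}.
The last assertion of the theorem is the case $\alpha=1/2$.
\end{proof}

\section{Conclusion}

For solvers whose cost is independent of the condition number, sparse linear systems require a superlinear number of operations.
Under Hypothesis~\ref{hyp}, access to the entries also gives no polynomial advantage over conjugate gradient on matrices with up to $\sqrt n$ distinct eigenvalues.

Three gaps remain.
First, the general exponent is only confined, conditionally, to $[3/2,2]$.
The argument stops at $k=\sqrt n$ because the dense block $Y$ must fit within the budget of $n$ entries.
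Second, the limits in Proposition~\ref{prop:evaluate} are the reason for assuming a border form of SETH, and we do not know how to use the ordinary form.
Third, all our bounds come from poles.
An approximate solver for matrices of bounded condition number need not have any, so lower bounds for such solvers will require another idea.

\appendix

\section{Proof of the lower bounds for diagonally dominant systems}\label{app:sdd}

\begin{proof}[Proof of Theorem~\ref{thm:sdd}]
The proofs of Theorems~\ref{thm:unconditional} and~\ref{thm:cg} use a solver of cost $s$ only to obtain a witness of border complexity $O(s+n)$.
We obtain such a witness from an exact solver for diagonally dominant matrices on the same pattern.

Let $\mathcal V$ be the space of complex symmetric matrices supported on the pattern.
In each irreducible component of $\{A\in\mathcal V:\det A=0\}$, choose a matrix of maximal rank.
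Fix a real vector $b$ outside the ranges of these finitely many matrices.
By lower semicontinuity of the rank of $[A\ \ b]$, we have $b\notin\operatorname{range}(A)$ on a dense subset of each component.

The matrices in the theorem contain a nonempty open subset of the real points of $\mathcal V$.
By Fubini's theorem, some leaf of some tree returns $A^{-1}b$ on a set of positive measure.
Its output $\tilde x(A)$ then satisfies $A\tilde x(A)=b$ as an identity of rational functions.
As in Lemma~\ref{lem:pole}, let $F\not\equiv0$ be the product of the denominators on the path, so that $\size(F)\le5s$.
Wherever $F(A)\ne0$, we have $b\in\operatorname{range}(A)$.
Hence $F$ vanishes on every singular matrix in $\mathcal V$.
By the Nullstellensatz, $\det$ divides a power $F^a$.

Now let $A(x,Y)$ be the polynomial family of Section~\ref{sec:unconditional} or of Lemma~\ref{lem:network}.
In both cases $\det T(x)$ is a nonzero constant, so $\det A(x,Y)$ is a nonzero constant times $\det(Y-M(x))$.
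Choose $A_1\in\mathcal V$ with $F(A_1)\ne0$, and write
\[
 F\bigl((1-\varepsilon)A(x,Y)+\varepsilon A_1\bigr)=\varepsilon^e\Phi(x,Y)+O(\varepsilon^{e+1}),\qquad\Phi\not\equiv0 .
\]
This is possible because the left side is nonzero at $\varepsilon=1$.
Dividing by $\varepsilon^e$ and letting $\varepsilon\to0$ shows that $\bsize(\Phi)\lesssim s+n$.
Make the same substitution in the relation $\det\mid F^a$ and compare lowest-order coefficients in $\varepsilon$.
This shows that $\det A(x,Y)$ divides $\Phi^a$, so $\Phi$ is a witness for $M$.
\end{proof}

\begin{thebibliography}{BHSW20}
\setlength{\itemsep}{0pt}

\bibitem[A+26]{A26} N. Amsel et al. Linear systems and eigenvalue problems: Open questions from a Simons workshop. arXiv:2602.05394, 2026.

\bibitem[AF22]{AF22} R. Andrews and M. A. Forbes. Ideals, determinants, and straightening: Proving and using lower bounds for polynomial ideals. In \emph{STOC}, 2022.

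\bibitem[And22]{And22} R. Andrews. On matrix multiplication and polynomial identity testing. In \emph{FOCS}, 2022.

\bibitem[BCS97]{BCS97} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BHSW20]{BHSW20} M. Braverman, E. Hazan, M. Simchowitz, and B. Woodworth. The gradient complexity of linear regression. In \emph{COLT}, 2020.

\bibitem[BO83]{BO83} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{STOC}, 1983.

\bibitem[Bor91]{Bor91} A. Borel. \emph{Linear Algebraic Groups}. Springer, second edition, 1991.

\bibitem[BS83]{BS83} W. Baur and V. Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.}, 22:317--330, 1983.

\bibitem[B\"ur04]{Bur04} P. B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Found. Comput. Math.}, 4:369--396, 2004.

\bibitem[BV21]{BV21} M. Bafna and N. Vyas. Optimal fine-grained hardness of approximation of linear equations. In \emph{ICALP}, 2021.

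\bibitem[CEM+26]{CEM26} C. Chen, E. N. W. Epperly, M. W. Mahoney, R. A. Meyer, and J. Urschel. A new angle on matrix--vector complexity. arXiv:2611.31955, 2026.

\bibitem[CGI+16]{CGI16} M. Carmosino, J. Gao, R. Impagliazzo, I. Mihajlin, R. Paturi, and S. Schneider. Nondeterministic extensions of the strong exponential time hypothesis and consequences for non-reducibility. In \emph{ITCS}, 2016.

\bibitem[DEM26]{DEM26} M. Derezi\'nski, E. N. Epperly, and R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.

\bibitem[FP07]{FP07} T. Fassarella and J. V. Pereira. On the degree of polar transformations. An approach through logarithmic foliations. \emph{Selecta Math.}, 13:239--252, 2007.

\bibitem[HMR73]{HMR73} A. J. Hoffman, M. S. Martin, and D. J. Rose. Complexity bounds for regular finite difference and finite element grids. \emph{SIAM J. Numer. Anal.}, 10:364--369, 1973.

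\bibitem[HS52]{HS52} M. R. Hestenes and E. Stiefel. Methods of conjugate gradients for solving linear systems. \emph{J. Res. Nat. Bur. Standards}, 49:409--436, 1952.

\bibitem[IP01]{IP01} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.}, 62:367--375, 2001.

\bibitem[Kac56]{Kac56} M. Kac. Foundations of kinetic theory. In \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, volume 3, 1956.

\bibitem[Kel26]{Kel26} J. A. Kelner. Solving linear systems in $\widetilde O(mn\log\frac\kappa\epsilon)$ bit operations. arXiv:2609.38101, 2026.

\bibitem[KZ17]{KZ17} R. Kyng and P. Zhang. Hardness results for structured linear systems. In \emph{FOCS}, 2017.

\bibitem[LR83]{LR83} G. Lotti and F. Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoret. Comput. Sci.}, 23:171--185, 1983.

\bibitem[LRT79]{LRT79} R. J. Lipton, D. J. Rose, and R. E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.}, 16:346--358, 1979.

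\bibitem[LVW18]{LVW18} A. Lincoln, V. Vassilevska Williams, and R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. In \emph{SODA}, 2018.

\bibitem[Sha26]{Sha26} O. Shamir. A simple complexity lower bound for solving $Ax=b$. arXiv:2609.10874, 2026.

\bibitem[ST14]{ST14} D. A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35:835--885, 2014.

\bibitem[Str73]{Str73} V. Strassen. Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. \emph{Numer. Math.}, 20:238--251, 1973.

\bibitem[Wie86]{Wie86} D. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory}, 32:54--62, 1986.

\end{thebibliography}

\end{document}
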